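\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\RR{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title{Boundary geodesics of Riemannian convex bodies:\\ the exact range of dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lytchak and Petrunin asked whether every Riemannian manifold has a convex body with a geodesic segment in its boundary. Qiu proved this in dimensions three and four. We show that it fails in every dimension $n\geq5$, even for closed manifolds: each complete metric of constant curvature has arbitrarily small smooth conformal perturbations that are counterexamples. There are also real-analytic counterexamples among Hadamard manifolds. In addition, we replace the hypotheses of Qiu's existence theorem by a necessary and sufficient condition.
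\end{abstract}

\section{Introduction}

Throughout, manifolds are smooth and connected. A set is \emph{convex} if it contains all minimizing geodesics whose endpoints belong to it. A \emph{convex body} is a compact convex set with nonempty interior.

Lytchak and Petrunin~\cite[Question~B.1]{LP} asked if in any Riemannian manifold some nontrivial geodesic runs in the boundary of a convex set, and they expected a positive answer. (Convex sets that lie in a geodesic must be excluded, or the question is trivial.) Qiu~\cite[Theorem~1]{Q} constructed a convex body with a boundary geodesic when the curvature is constant near a point, and when some normal Jacobi operator has a simple maximal eigenvalue. He obtained the positive answer in dimensions three and four and posed the case $n\geq5$ as an open problem. We show that the answer is negative in all these remaining dimensions.

Consider the following property of a complete Riemannian manifold.
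\begin{itemize}
\item[(S)] If a convex set $\mathcal C$ is not contained in a geodesic, then every nonconstant geodesic $\gamma:(a,b)\to\overline{\mathcal C}$ lies in the interior of $\mathcal C$.
\end{itemize}
In a manifold with this property, no convex body has a nontrivial geodesic segment in its boundary.

\begin{theorem}\label{thm:main}
Let $n\geq5$ and $\epsilon>0$.
\begin{enumerate}
\item Let $(M^n,g_0)$ be complete with constant sectional curvature, and let $\ell\in\mathbb N$. There is $f\in C^\infty(M)$ with $\|f\|_{C^\ell}<\epsilon$ such that $(M,e^{2f}g_0)$ has property \textup{(S)}.
\item There is a complete, simply connected, real-analytic Riemannian $n$-manifold with property \textup{(S)} whose sectional curvatures lie in $[-1-\epsilon,-1+\epsilon]$.
\end{enumerate}
In both cases the maximal eigenvalue of every normal Jacobi operator has multiplicity at least $n-2$.
\end{theorem}

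The first part applies, for example, to round spheres, flat tori and closed hyperbolic manifolds.

Our second result determines, in an arbitrary manifold, which short geodesic segments lie in the boundary of a convex body and which tangent cones occur along them. Given a unit-speed geodesic $\gamma$, we use parallel transport to regard the normal Jacobi operators
\[
A(t):V\longmapsto R(V,\dot\gamma(t))\dot\gamma(t),\qquad V\perp\dot\gamma(t),
\]
as symmetric operators on one Euclidean space $E$ of dimension $n-1$.

\begin{theorem}\label{thm:criterion}
Let $(M^n,g)$, $n\geq2$, be a Riemannian manifold, let $v\in T_pM$ be a unit vector, and put $\gamma(t)=\exp_p(tv)$. Let $K\subsetneq E=v^\perp$ be a closed convex cone with nonempty interior. The following are equivalent.
\begin{enumerate}
\item $e^{rA(t)}K\subset K$ for all $r\geq0$ and all $t$ in a neighborhood of $0$.
\item Some closed convex set contains $\gamma(t)$ for all $t$ near $0$ and has tangent cone $\RR v\oplus K$ at $p$.
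\item In any neighborhood of $p$ there is a convex body $\mathcal C$ such that, for some $\rho>0$:
\begin{itemize}
\item the segment $\gamma([-\rho,\rho])$ lies in $\partial\mathcal C$;
\item the tangent cones at $\gamma(t)$, $|t|<\rho$, are the parallel translates of $\RR v\oplus K$;
\item the rest of $\partial\mathcal C$ is smooth with positive-definite second fundamental form;
\item minimizing geodesics between points of $\mathcal C$ exist and are unique.
\end{itemize}
\end{enumerate}
\end{theorem}

The implication $(2)\Rightarrow(1)$ is a form of the key lemma of~\cite{LP}; we prove its converse. Under either hypothesis of~\cite[Theorem~1]{Q}, condition (1) holds for circular cones of arbitrarily small aperture~\cite[Section~2]{Q}, so that theorem is a special case.

\begin{corollary}\label{cor:range}
Let $n\geq2$. Every Riemannian $n$-manifold contains a convex body with a nontrivial boundary geodesic segment if and only if $n\leq4$. The same holds within the class of closed manifolds. For $n\leq4$, the boundary can be chosen smooth, with positive-definite second fundamental form, away from the segment.
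\end{corollary}

\begin{proof}
For $n\geq5$, apply Theorem~\ref{thm:main} to the round sphere. For $n=2$, a half-line satisfies condition (1) of Theorem~\ref{thm:criterion}. For $n=3,4$, the bodies of~\cite[Corollary~1 and Theorem~2]{Q} give condition (2). In each of these cases we obtain (3).
\end{proof}

The last assertion is new for $n=4$, since the four-dimensional bodies of~\cite{Q} may have further singularities.

In our examples the Jacobi operator along a geodesic is a scalar minus a nonnegative operator of rank at most one. Qiu met this situation in dimension four, where he built a cone in $\RR^3$ preserved by the orthogonal projections onto a moving plane. Section~\ref{sec:cones} shows that in $\RR^d$, $d\geq4$, holonomy rules out such a cone. Section~\ref{sec:ball} gives a metric on a ball for which this obstruction is present along every geodesic. Section~\ref{sec:packing} provides a family of disjoint balls into which that metric is inserted.

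Our sign convention makes the Jacobi equation $\ddot J+A(t)J=0$. The \emph{tangent cone} of a closed convex set at $x$ is the closure of the set of initial velocities of geodesics that start at $x$ and run in the set. It is a convex cone, and it equals $T_xM$ exactly when $x$ is an interior point~\cite[Section~2]{LP}. A cone $K$ is \emph{pointed} if $K\cap(-K)=\{0\}$.

\section{Cones preserved by a curve of projections}\label{sec:cones}

We first recall the necessary condition of Lytchak and Petrunin.

\begin{lemma}\label{lem:LP}
Let $\gamma:(a,b)\to\mathcal C$ be a unit-speed geodesic in a closed convex set. There is a closed convex cone $K\subset E$ such that, for every $t\in(a,b)$, the tangent cone of $\mathcal C$ at $\gamma(t)$ is $\RR\dot\gamma(t)\oplus K$, and $e^{rA(t)}K\subset K$ for all $r\geq0$.
\end{lemma}

\begin{proof}
By~\cite[Key Lemma~2.1]{LP}, the tangent cones are parallel along $\gamma$, which gives $K$. The same lemma says that, for each $V\in K$, the vector $A(t)V$ lies in the tangent cone of $K$ at $V$. Fix $t$, put $z(r)=e^{rA(t)}V$, and let $\bar z(r)$ be the point of $K$ nearest to $z(r)$. Then $\langle z-\bar z,A(t)\bar z\rangle\leq0$, and therefore
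\[
\frac12\frac{d}{dr}\dist(z,K)^2=\langle z-\bar z,A(t)z\rangle\leq\|A(t)\|\dist(z,K)^2 .
\]
Since $z(0)\in K$, Gronwall's inequality gives $z(r)\in K$ for $r\geq0$.
\end{proof}

Call a smooth curve $w:I\to E$ \emph{full} if its values on each nonempty open subinterval span $E$. A full curve is allowed to have zeros.

\begin{prop}\label{prop:cones}
Let $E$ be a Euclidean space of dimension $d\geq4$, let $w:I\to E$ be full, and let $\pi_t$ be the orthogonal projection onto $w(t)^\perp$. If a closed convex cone $K\subset E$ satisfies $\pi_tK\subset K$ for all $t\in I$, then $K=\{0\}$ or $K=E$.
\end{prop}

\begin{proof}
The linear subspace $L=K\cap(-K)$ is preserved by every $\pi_t$. Suppose that it contains a vector $z\neq0$. On some subinterval $\langle z,w(t)\rangle\neq0$, and there $w(t)$ is a multiple of $z-\pi_tz\in L$. Fullness gives $L=E$. It therefore remains to get a contradiction when $K$ is pointed and contains a vector $z\neq0$.

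Let $P(s,t)$ be the orthogonal projection onto
\[
H(s,t)=w(s)^\perp\cap w(t)^\perp .
\]
Alternating projections converge, that is, $(\pi_s\pi_t)^k\to P(s,t)$ as $k\to\infty$. Hence
\begin{equation}\label{eq:double}
P(s,t)K\subset K\qquad(s,t\in I).
\end{equation}

\emph{Reduction to $d=4$.} If $d>4$, choose $s$ with $w(s)\notin\RR z$ and put $E'=w(s)^\perp$. The cone $K\cap E'$ is pointed and contains $\pi_sz\neq0$. The curve $t\mapsto\pi_sw(t)$ is full in $E'$. Its associated projections are the restrictions of $P(s,t)$ to $E'$, so they preserve $K\cap E'$. By induction we may assume $d=4$.

\emph{A bundle of planes.} Shorten $I$ so that $\langle w(s),w(t)\rangle>0$ for all $s,t\in I$. Let $k$ be the largest number such that $w,w',\ldots,w^{(k-1)}$ are linearly independent at some point. Near that point their span contains $w^{(k)}$ and is therefore constant. Fullness gives $k=4$. Taylor's formula yields
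\[
\det\bigl(w(s),w'(s),w(t),w'(t)\bigr)
=\frac{(t-s)^4}{12}\det(w,w',w'',w''')(s)+O(|t-s|^5).
\]
Thus there is an open rectangle $D\subset I\times I$ on which
\begin{equation}\label{eq:basis}
w(s),\ w'(s),\ w(t),\ w'(t)\quad\text{form a basis of }E.
\end{equation}
Choose $(s_0,t_0)\in D$ by first taking $w(s_0)\notin\RR z$ and then $w(t_0)\notin\spn\{z,w(s_0)\}$. Then $z_0=P(s_0,t_0)z$ is a nonzero vector of $K\cap H(s_0,t_0)$.

The planes $H(s,t)$ form a subbundle $H$ of $D\times E$. It carries the metric connection given by differentiating in $E$ and projecting to $H$. Parallel transport for this connection preserves $K$. Indeed, let $P_r$, $0\leq r\leq1$, be the projections along a smooth path in $D$. Parallel sections solve $\dot V=\dot P_rV$. For $V_0\in P_0E$, the recursion
\[
V_{i+1}=P_{(i+1)/N}V_i=V_i+\bigl(P_{(i+1)/N}-P_{i/N}\bigr)V_i
\]
is an Euler scheme for this equation, so $V_N$ tends to the parallel translate of $V_0$ as $N\to\infty$. If $V_0\in K$, then $V_N\in K$ by~\eqref{eq:double}, and $K$ is closed.

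\emph{The curvature of $H$.} Let $\xi,\zeta$ be the basis of $H(s,t)^\perp$ dual to $w(s),w(t)$. Inverting the Gram matrix gives
\[
\langle\xi,\zeta\rangle=-\frac{\langle w(s),w(t)\rangle}{|w(s)\wedge w(t)|^2}\neq0 .
\]
For a section $V$ of $H$, differentiate $\langle V,w(s)\rangle=\langle V,w(t)\rangle=0$. The components of the derivatives normal to $H$ are
\[
(\partial_sV)^\perp=-\langle V,w'(s)\rangle\xi,\qquad
(\partial_tV)^\perp=-\langle V,w'(t)\rangle\zeta .
\]
By the Gauss equation for a subbundle of a flat bundle,
\[
\begin{aligned}
\langle R^H(\partial_s,\partial_t)V,W\rangle
&=\langle(\partial_tV)^\perp,(\partial_sW)^\perp\rangle-\langle(\partial_sV)^\perp,(\partial_tW)^\perp\rangle\\
&=\langle\xi,\zeta\rangle\bigl(\langle V,w'(t)\rangle\langle W,w'(s)\rangle-\langle V,w'(s)\rangle\langle W,w'(t)\rangle\bigr).
\end{aligned}
\]
By~\eqref{eq:basis}, the projections of $w'(s)$ and $w'(t)$ to $H(s,t)$ form a basis of that plane. Hence $R^H\neq0$.

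Consequently some loop in $D$ based at $(s_0,t_0)$ has nontrivial holonomy $T$. As $D$ is contractible, $T$ is a rotation of the plane $H(s_0,t_0)$. All the vectors $T^jz_0$ lie in $K$ and have length $|z_0|$, and their averages $\frac1N\sum_{j<N}T^jz_0$ tend to $0$. This is impossible, because a closed pointed cone admits a linear functional $\Lambda$ with $\Lambda(V)\geq|V|$ on the cone.
\end{proof}

The assumption $d\geq4$ cannot be dropped. For $d=3$ the fibers of $H$ are lines, and pointed invariant cones are constructed in~\cite[Section~6]{Q}.

\section{A conformal metric on the unit ball of $\RR^n$}\label{sec:ball}

The metrics in this section have quasi-constant curvature. This is a classical class, closely related to envelopes of one-parameter families of spheres; see~\cite{CY,GM}. We need an explicit member whose spheres have their centers on a sufficiently twisted curve.

Let $B\subset\RR^n$ be the open unit ball and $g_{\mathrm E}$ the Euclidean metric. In this section, inner products, gradients $\nabla$ and Hessians $D^2$ are Euclidean. Put
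\[
c(s)=\delta(1-s)\,(s,s^2,\ldots,s^n),\qquad
q(s,x)=s+2\langle c(s),x\rangle-|x|^2,
\]
where $\delta>0$ is so small that $|c'|\leq1/4$ on $[0,1]$. The polynomials $1,s,c_1(s),\ldots,c_n(s)$ have distinct degrees, so they are linearly independent.

On $[0,1]\times\overline B$ we have $\partial_sq\geq1/2$. Also $q(0,x)=-|x|^2$ and $q(1,x)=1-|x|^2$. Hence each $x\in\overline B$ determines a unique $\sigma=\sigma(x)\in[0,1]$ with $q(\sigma,x)=0$. By the implicit function theorem, $\sigma$ extends real-analytically to a neighborhood of $\overline B$, and
\begin{equation}\label{eq:sigma}
\sigma=|x|^2-2\langle c(\sigma),x\rangle,\qquad
\nabla\sigma=\frac{2\,(x-c(\sigma))}{\partial_sq(\sigma,x)} .
\end{equation}
We have $\sigma<1$ in $B$, and $\sigma\geq1$ on and just outside $\partial B$. For $0<s\leq1$, the level set $\{\sigma=s\}$ is a Euclidean sphere with center $c(s)$.

\begin{prop}\label{prop:metric}
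Let $\Omega\subset B$ be open and let $U>0$ be a smooth function on $\Omega$. Suppose that, for some functions $\alpha,\beta$,
\begin{gather}
D^2U=\alpha\,g_{\mathrm E}-\beta\,d\sigma\otimes d\sigma,\qquad\beta>0,\label{eq:U1}\\
U-\langle\nabla U,x-c(\sigma)\rangle>0.\label{eq:U2}
\end{gather}
Let $\gamma$ be any unit-speed geodesic of $g=U^{-2}g_{\mathrm E}$, and let $w(t)\in E$ be the component of the $g$-gradient of $\sigma$ normal to $\dot\gamma(t)$. Then $w$ is full, and
\begin{equation}\label{eq:rankone}
A(t)V=\lambda(t)V-\mu(t)\,g(V,w(t))\,w(t)
\end{equation}
for some functions $\lambda$ and $\mu>0$.
\end{prop}

\begin{proof}
The sectional curvature of $g$ on the plane spanned by Euclidean orthonormal vectors $X,Y$ is
\begin{equation}\label{eq:sec}
U\bigl(D^2U(X,X)+D^2U(Y,Y)\bigr)-|\nabla U|^2 .
\end{equation}
For a $g$-unit vector $V\perp\dot\gamma$, this and~\eqref{eq:U1} give
\[
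g(A(t)V,V)=2\alpha U-|\nabla U|^2-\frac\beta U\bigl(d\sigma(\dot\gamma)^2+d\sigma(V)^2\bigr).
\]
This proves~\eqref{eq:rankone} with $\mu=\beta/U$.

Suppose that $w$ is not full. Then along some subsegment of $\gamma$ there is a parallel field $Y\neq0$ with $Y\perp\dot\gamma$ and $d\sigma(Y)=0$. The equation of a $g$-parallel field is
\begin{equation}\label{eq:parallel}
U\dot Y=dU(\dot\gamma)Y+dU(Y)\dot\gamma-\langle\dot\gamma,Y\rangle\nabla U .
\end{equation}
Put $y=Y/U$ and $k=dU(y)/U$. Equation~\eqref{eq:parallel} becomes $\dot y=k\dot\gamma$. Differentiating $kU=dU(y)$ and using~\eqref{eq:U1}, we get
\[
\dot k\,U=D^2U(\dot\gamma,y)=0 .
\]
So $k$ and the vector $b=y-k\gamma$ are constant, and they do not both vanish. The number
\[
b_0=\tfrac k2|\gamma|^2+\langle b,\gamma\rangle
\]
is constant too, since its derivative is $\langle y,\dot\gamma\rangle=0$. By~\eqref{eq:sigma}, the condition $d\sigma(y)=0$ reads
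\[
0=\langle k\gamma+b,\gamma-c(\sigma)\rangle=b_0+\tfrac k2\sigma-\langle b,c(\sigma)\rangle,
\qquad\sigma=\sigma(\gamma(t)).
\]
The right side is a nonzero polynomial in $\sigma$. Hence $\sigma$ is constant along the subsegment, which therefore lies in a Euclidean sphere with center $c=c(\sigma)$. It follows that
\[
\langle\dot\gamma,\gamma-c\rangle=0,\qquad\langle\ddot\gamma,\gamma-c\rangle=-|\dot\gamma|^2 .
\]
Now apply~\eqref{eq:parallel} to the parallel field $\dot\gamma$ and take the inner product with $\gamma-c$. The result is $U=\langle\nabla U,\gamma-c\rangle$, contrary to~\eqref{eq:U2}.
\end{proof}

\begin{lemma}\label{lem:U}
Let $\chi\in C^\infty(\RR)$ be positive on $[0,1)$, and let $a_0,a_1$ be real numbers with $a_0>\max\{a_1,0\}$. Put
\[
u(x)=\int_{\sigma(x)}^1\chi(s)\,q(s,x)\,ds,\qquad U=a_0+a_1|x|^2-\tau u .
\]
For all sufficiently small $\tau>0$, the function $U$ satisfies~\eqref{eq:U1} and~\eqref{eq:U2} on $B$.
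\end{lemma}

\begin{proof}
The function $u$ is smooth near $\overline B$. Since $q(\sigma(x),x)=0$, we have
\[
\nabla u=-2\int_\sigma^1\chi(s)\,(x-c(s))\,ds .
\]
Differentiating again and using~\eqref{eq:sigma} gives
\[
D^2u=-2\Bigl(\int_\sigma^1\chi\Bigr)g_{\mathrm E}+\chi(\sigma)\,\partial_sq(\sigma,x)\,d\sigma\otimes d\sigma .
\]
Thus~\eqref{eq:U1} holds with $\beta=\tau\chi(\sigma)\partial_sq>0$. By~\eqref{eq:sigma} again,
\[
U-\langle\nabla U,x-c(\sigma)\rangle=a_0-a_1\sigma+O(\tau)
\]
uniformly on $\overline B$. As $0\leq\sigma\leq1$, this is positive for small $\tau$.
\end{proof}

\section{Disjoint balls that meet every geodesic segment}\label{sec:packing}

Let $(M^n,g_0)$ be complete with constant curvature $\kappa$. Call a closed ball in $M$ \emph{standard} if some chart identifies it with $\overline B$ and the metric with
\begin{equation}\label{eq:standard}
(a_0+a_1|x|^2)^{-2}g_{\mathrm E},\qquad a_0>|a_1|,\quad 4a_0a_1=\kappa .
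\end{equation}
All sufficiently small balls with centers in a given compact set are standard. The boundary of a standard ball is a strictly convex geodesic sphere, so it contains no nontrivial geodesic segment.

Packings of congruent Euclidean balls that meet all long segments were constructed by Henk and Zong~\cite{HZ}. We need to meet arbitrarily short segments, but we may vary the radii.

\begin{prop}\label{prop:packing}
There are pairwise disjoint standard balls $B_1,B_2,\ldots$ in $M$ such that every nontrivial geodesic segment meets $\bigcup_j\Int B_j$.
\end{prop}

\begin{proof}
\emph{Segments of a fixed length.} Let $Q$ be a compact subset of an open set $O\subset M$, and let $l>0$. We claim that $O$ contains finitely many disjoint standard balls whose interiors meet every geodesic segment of length $l$ in $Q$. After decreasing $l$, we may assume that all these segments are minimizing.

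Let $r>0$ be so small that the closed balls of radius $2r$ centered in $Q$ are standard and lie in $O$. Choose a maximal $r$-separated set $N\subset Q$. By volume comparison there is a number $m$, independent of small $r$, such that each closed ball of radius $4r$ centered in $N$ contains at most $m$ points of $N$.

Give the points of $N$ independent labels, uniformly distributed in $[0,1]$. Select a point if its label exceeds those of all other points of $N$ within distance $4r$. The closed balls of radius $2r$ about the selected points are disjoint. Each point is selected with probability at least $1/m$, and these events are independent for points whose mutual distances exceed $8r$.

Geodesics depend smoothly on their initial vectors. So among the segments of length $l$ in $Q$ we can fix $O(r^{1-2n})$ reference segments such that every other one is within uniform distance $r$ of one of them. On a reference segment take $\lfloor l/(11r)\rfloor$ points spaced $11r$ apart, and for each take a point of $N$ at distance less than $r$. These points of $N$ are more than $9r$ apart. The probability that none of them is selected is at most
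\[
(1-1/m)^{\lfloor l/(11r)\rfloor}.
\]
The sum of these bounds over all reference segments tends to $0$ with $r$. For small $r$ there is therefore a labeling for which every segment of length $l$ in $Q$ passes at distance less than $2r$ from a selected point. This proves the claim.

\emph{Induction.} Take a compact exhaustion $M_1\subset M_2\subset\cdots$ of $M$, and start with one standard ball. At step $k$, let $F$ be the union of the finitely many balls already chosen. Consider the compact family of unit-speed geodesics $[0,1/k]\to M$ that start in $M_k$ and miss $\Int F$. None of them lies in $\partial F$, so each has a point outside $F$. By compactness there is $l\in(0,1/k]$ such that each has a point at distance at least $2l$ from $F$. Each then has a subsegment of length $l$ in the compact set
\[
Q=\{x:\dist(x,M_k)\leq1,\ \dist(x,F)\geq l\}.
\]
Add the balls given by the claim with $O=M\setminus F$. Now every segment of length $1/k$ starting in $M_k$ meets the interior of a chosen ball. The balls chosen in all the steps form the required family.
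\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}
\emph{A sufficient condition for \textup{(S)}.} Let $(M^n,g)$, $n\geq5$, be complete, and assume:
\begin{itemize}
\item[$(*)$] every nontrivial geodesic segment has a subsegment on which $A(t)$ has the form~\eqref{eq:rankone}, with $\mu>0$ and $w$ full.
\end{itemize}
We show that (S) holds. Let $\mathcal C$ be convex and not contained in a geodesic. Let $\gamma:(a,b)\to\overline{\mathcal C}$ be a unit-speed geodesic, and let $p=\gamma(t_0)$.

Choose a small open convex ball $O$ about $p$ such that minimizing geodesics between points of $\overline O$ are unique and depend continuously on their endpoints. Then $\mathcal C'=\overline{\mathcal C\cap O}$ is closed and convex, and it contains $\gamma(t)$ for $t$ in an open interval about $t_0$. Let $K\subset E$ be the cone that Lemma~\ref{lem:LP} gives for $\mathcal C'$ on this interval. On a subinterval provided by $(*)$, the orthogonal projection onto $w(t)^\perp$ is
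\[
\pi_t=\lim_{r\to\infty}e^{-r\lambda(t)}e^{rA(t)},
\]
so it preserves $K$. Since $\dim E=n-1\geq4$, Proposition~\ref{prop:cones} gives $K=\{0\}$ or $K=E$.

Suppose that $K=\{0\}$. The tangent cone of $\mathcal C'$ at $p$ is then a line, so the nonempty set $\mathcal C\cap O$ lies in the diameter of $O$ tangent to $\dot\gamma(t_0)$. Fix a point of $\mathcal C\cap O$. A minimizing geodesic from it to any other point of $\mathcal C$ lies in $\mathcal C$, and so begins along that diameter. Thus $\mathcal C$ is contained in the complete geodesic extending $\gamma$, a contradiction.

Hence $K=E$ and $p\in\Int\mathcal C'$. The convex set $\mathcal C\cap O$ has the same interior as its closure~\cite[Lemma~1.5 and Theorem~1.6]{CG}, so $p\in\Int\mathcal C$. This proves (S).

\emph{Part 1.} In Lemma~\ref{lem:U}, take $\chi(s)=e^{-1/(1-s)}$ for $s<1$ and $\chi(s)=0$ for $s\geq1$. Then $u$ vanishes where $\sigma\geq1$, so it extends by zero to a smooth function on $\RR^n$ supported in $\overline B$.

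Let $B_j$ be the balls of Proposition~\ref{prop:packing}. In the chart~\eqref{eq:standard} of $B_j$, put
\[
f_j=-\log\Bigl(1-\frac{\tau_j\,u}{a_0+a_1|x|^2}\Bigr),
\]
and put $f_j=0$ outside $B_j$. For small $\tau_j>0$ this is a smooth function on $M$, and on $B_j$ we have $e^{2f_j}g_0=U^{-2}g_{\mathrm E}$ with $U=a_0+a_1|x|^2-\tau_ju>0$. Choose $\tau_j$ so small that Lemma~\ref{lem:U} applies and
\[
\|f_j\|_{C^{\ell+j}}<2^{-j}\epsilon .
\]
The series $f=\sum_jf_j$ converges with all its derivatives, and $\|f\|_{C^\ell}<\epsilon$. The metric $g=e^{2f}g_0$ is complete because $f$ is bounded.

On $\Int B_j$ we have $f=f_j$, so Proposition~\ref{prop:metric} applies there. On $X=M\setminus\bigcup_j\Int B_j$, the function $f$ vanishes together with all its derivatives. In particular, $g$ and $g_0$ have the same Christoffel symbols at points of $X$. A nontrivial $g$-geodesic segment in $X$ would therefore be a $g_0$-geodesic segment, which Proposition~\ref{prop:packing} excludes. Thus $(*)$ holds, and so does (S).

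The normal Jacobi operators of $g$ are scalar at points of $X$ and have the form~\eqref{eq:rankone} elsewhere. This gives the assertion about multiplicities.

\emph{Part 2.} In Lemma~\ref{lem:U}, take $\chi\equiv1$ and
\[
U=\tfrac14-|x|^2-\tau u .
\]
This function is real-analytic near $\overline B$. For small $\tau>0$ it is concave on $\overline B$, positive at $0$, and negative on $\partial B$. Hence $\Omega=\{x\in B:U(x)>0\}$ is a nonempty convex domain with closure in $B$. The metric $g=U^{-2}g_{\mathrm E}$ on $\Omega$ is complete, since $U$ is at most a constant times the Euclidean distance to $\partial\Omega$. By~\eqref{eq:sec}, its sectional curvatures equal
\[
-4\bigl(\tfrac14-|x|^2\bigr)-4|x|^2+O(\tau)=-1+O(\tau),
\]
uniformly on $\Omega$. Proposition~\ref{prop:metric} applies on all of $\Omega$. It gives both $(*)$ and the assertion about multiplicities.
\end{proof}

\section{Proof of Theorem~\ref{thm:criterion}}

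The construction follows that of~\cite[Section~6]{Q}, from which we take the function $(|y|^2+\eta)/(\rho^2-t^2)$ and the method of estimating its Hessian. There the cone satisfies the stronger condition $(A(t)+c\operatorname{Id})K\subset K$ for a constant $c$, and the body is an intersection of infinitely many domains. We use instead a single smooth function on the cone, built from its Koszul--Vinberg characteristic function~\cite{V}.

\begin{lemma}\label{lem:gauge}
Let $K\subsetneq E$ be a closed convex cone with nonempty interior. There are a constant $C_K$ and a smooth concave function $h:\Int K\to(0,\infty)$, positively homogeneous of degree one, such that
\[
h(y)\leq\dist(y,\partial K)\leq|y|,\qquad|\nabla h|\leq1,
\]
and
\begin{equation}\label{eq:gauge}
\langle\nabla h(y),Ay\rangle\geq-C_K\|A\|\,h(y)
\end{equation}
for every symmetric operator $A$ with $e^{rA}K\subset K$ for all $r\geq0$.
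\end{lemma}

\begin{proof}
Let $K^*=\{\nu:\langle\nu,z\rangle\geq0\text{ for all }z\in K\}$. Let $L$ be its linear span and $m=\dim L\geq1$. Using Lebesgue measure on $L$, put
\[
\varphi(z)=\int_{K^*}e^{-\langle\nu,z\rangle}\,d\nu,\qquad N(z)=-\nabla\varphi(z),\qquad z\in\Int K .
\]
The function $\varphi$ is positive, smooth, convex and homogeneous of degree $-m$. Moreover, $N\in K^*$ and $\langle N,z\rangle=m\varphi>0$. If $z\in\partial K$, then $z$ is orthogonal to a ray of $K^*$ and the integral diverges. By Fatou's lemma, $\varphi\to\infty$ at every point of $\partial K$.

Let $A$ be as in the statement. By symmetry, $e^{rA}K^*\subset K^*$, so $A$ preserves $L$. A change of variables gives
\[
\varphi(e^{rA}z)\leq e^{-r\tr(A|_L)}\varphi(z)\qquad(r\geq0).
\]
Differentiating at $r=0$, we obtain
\begin{equation}\label{eq:vinberg}
\langle N,Az\rangle\geq\tr(A|_L)\,\varphi\geq-\|A\|\langle N,z\rangle .
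\end{equation}

Fix $z_*\in K$ with $\dist(z_*,\partial K)=1$. Then $|z_*|\geq1$, $-z_*\notin K$, and $\langle\nu,z_*\rangle\geq|\nu|$ for $\nu\in K^*$. For $y\in\Int K$, the function $\theta\mapsto\varphi(\theta y-z_*)$ is defined on an interval $(\theta_0,\infty)$ with $\theta_0>0$. It has negative derivative and decreases from $\infty$ to $0$. The equation
\[
\varphi(z)=1,\qquad z=\frac{y}{h(y)}-z_*,
\]
thus defines a smooth positive function $h$, homogeneous of degree one. It is concave because $\{h\geq1\}=z_*+\{\varphi\leq1\}$ is convex. Since $y=h\,(z+z_*)$, the ball of radius $h$ about $y$ lies in $K$. Implicit differentiation gives
\[
\nabla h(y)=\frac{N(z)}{\langle N(z),z+z_*\rangle},
\]
so $|\nabla h|\leq1$. Finally, by~\eqref{eq:vinberg} and $|N|\leq\langle N,z_*\rangle$,
\[
\langle\nabla h,Ay\rangle=h\,\frac{\langle N,Az\rangle+\langle N,Az_*\rangle}{\langle N,z\rangle+\langle N,z_*\rangle}\geq-|z_*|\,\|A\|\,h .\qedhere
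\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Clearly (3) implies (2), and Lemma~\ref{lem:LP} shows that (2) implies (1). Assume (1).

We identify a neighborhood of $p$ with an open subset of $\RR\times E$ by the Fermi coordinates $(t,y)\mapsto\exp_{\gamma(t)}y$. In these coordinates,
\[
g_{ij}=\delta_{ij}+O(|y|^2),\qquad g_{11}=1-\langle A(t)y,y\rangle+O(|y|^3).
\]
So the Christoffel symbols are $O(|y|)$, and $\Gamma(\partial_t,\partial_t)=(0,A(t)y)+O(|y|^2)$. For $X=(X_1,X_\perp)\in\RR\times E$ this gives
\begin{equation}\label{eq:christoffel}
\Gamma(X,X)=X_1^2\,(0,A(t)y)+O\bigl(|y|^2X_1^2+|X_\perp|^2\bigr).
\end{equation}

Let $h$ be given by Lemma~\ref{lem:gauge}. For small $\rho\in(0,1)$ and $\eta\geq0$, define on $W=(-\rho,\rho)\times\Int K$
\[
\psi=\rho^2-t^2,\qquad G=\frac{|y|^2+\eta}{\psi},\qquad F_\eta=G-h(y),\qquad\Omega_\eta=\{F_\eta<0\}.
\]
Wherever $F_\eta\leq0$, we have
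\begin{equation}\label{eq:size}
|y|^2+\eta\leq\psi\dist(y,\partial K)\leq\psi|y|,\qquad\text{and hence}\qquad|y|\leq\psi\leq\rho^2 .
\end{equation}
Thus, for small $\rho$, all these sets lie in a prescribed neighborhood of $p$ in which minimizing geodesics exist, are unique, and depend continuously on their endpoints. We show that $\mathcal C=\overline{\Omega_0}$ is the required body. Below, $C$ denotes constants independent of $\rho$ and $\eta$.

\emph{The Hessian of $F_\eta$.} Put $Z=X_\perp+2tX_1y/\psi$. Since $h$ is concave,
\[
D^2F_\eta(X,X)\geq D^2G(X,X)=\frac2\psi\bigl(|Z|^2+GX_1^2\bigr)+\frac{8t^2\eta}{\psi^3}X_1^2 .
\]
In particular, $F_\eta$ is convex in the Euclidean sense.

Consider a point where $F_\eta=0$, so that $G=h\leq|y|\leq\psi$. There
\[
|\partial_tF_\eta|=\frac{2|t|G}\psi\leq2,\qquad|\nabla_yF_\eta|=\Bigl|\frac{2y}\psi-\nabla h\Bigr|\leq3 .
\]
By~\eqref{eq:gauge},
\[
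dF_\eta(0,A(t)y)=\frac{2\langle y,A(t)y\rangle}{\psi}-\langle\nabla h,A(t)y\rangle\leq CG .
\]
Also $|y|^2\leq\psi G\leq G$ and $|X_\perp|^2\leq2|Z|^2+8\rho^2GX_1^2/\psi$. Combining these bounds with~\eqref{eq:christoffel} and $1\leq\rho^2/\psi$, we find
\[
\Hess_gF_\eta(X,X)=D^2F_\eta(X,X)-dF_\eta(\Gamma(X,X))\geq\frac{2-C\rho^2}{\psi}\bigl(|Z|^2+GX_1^2\bigr).
\]
Fix $\rho$ with $C\rho^2<2$. Then, for every $\eta\geq0$, the Hessian $\Hess_gF_\eta$ is positive definite on $\{F_\eta=0\}$.

\emph{Convexity.} Let $\eta>0$. The open set $\Omega_\eta$ is Euclidean convex, hence connected. By~\eqref{eq:size}, its closure is a compact subset of $W$. Consider the pairs in $\Omega_\eta\times\Omega_\eta$ whose minimizing geodesic lies in $\Omega_\eta$. They form an open set containing the diagonal.

This set is also relatively closed. Indeed, along a limit geodesic we have $F_\eta\leq0$, with strict inequality at the endpoints. A zero of $F_\eta$ on it would be an interior maximum with positive second derivative, which is impossible. By connectedness, $\Omega_\eta$ is convex in $M$. Hence so are the nested union $\Omega_0=\bigcup_{\eta>0}\Omega_\eta$ and its compact closure $\mathcal C$.

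\emph{The boundary.} For $|t|<\rho$, $X_1\in\RR$ and $V\in\Int K$,
\[
F_0(t+sX_1,sV)=-s\,h(V)+O(s^2)<0
\]
for small $s>0$. Thus $\Omega_0$ is nonempty and $\mathcal C$ contains the segment $[-\rho,\rho]\times\{0\}$. Since also $\mathcal C\subset\RR\times K$, the segment lies in $\partial\mathcal C$, and the tangent cone at $(t,0)$, $|t|<\rho$, is $\RR\times K$.

By~\eqref{eq:size}, each point of $\mathcal C\setminus W$ has $y=0$. So the rest of $\partial\mathcal C$ is the set $\{F_0=0\}\subset W$. On it $dF_0\neq0$, because $F_0$ is Euclidean convex and takes negative values. It is therefore a smooth hypersurface, and the Hessian estimate shows that its second fundamental form is positive definite.
\end{proof}

\end{document}
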